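\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Rem}{\mathcal{R}}
\newcommand{\gpf}{\mathcal{E}^{\rm GP}}
\newcommand{\gpe}{E^{\rm GP}}
\newcommand{\tfe}{E^{\rm TF}}
\newcommand{\vf}{\mathcal{E}^{\rm v}}
\newcommand{\ve}{E^{\rm v}}
\newcommand{\Fb}{F_{\rm b}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\newtheorem{teo}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]

\begin{document}

\title{Bulk and Boundary Energy of Vortices\\ in Fast Rotating Bose-Einstein Condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}
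\maketitle

\begin{abstract}
We consider the two-dimensional Gross-Pitaevskii energy in a disc, with coupling $1/\eps^2$ and angular velocity $\Omega\ll1/(\eps^2|\log\eps|)$. Correggi and Yngvason determined the contribution of the vortices up to an error $o(\Omega|\log\eps|)$. We determine it up to $O((1+\eps\Omega)\sqrt\Omega+\eps^2\Omega^2|\log\eps|^2)$. This error is of boundary order, except in a logarithmic window below the giant vortex transition. The expansion contains the energy of the vortex array, an explicit term due to a layer depleted of vortices along the wall, and a term due to the distortion of the array by the density gradient.
\end{abstract}

\section{Introduction}

A superfluid in a rotating vessel imitates rigid rotation by means of an array of quantized vortices. We study the energy of this array in Gross-Pitaevskii (GP) theory, for a flat circular trap with coupling $1/\eps^2\to\infty$ and angular velocity $\Omega$. The leading part of the ground state energy is a Thomas-Fermi (TF) energy \cite{CDY}. Correggi and Yngvason \cite{CY} found the next term, of order $\Omega|\log\eps|$, in the range
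\begin{equation}\label{range}
|\log\eps|\ll\Omega\ll1/(\eps^2|\log\eps|).
\end{equation}

Their result has been extended to Dirichlet conditions and to homogeneous traps \cite{CPRY1,CPRY2}, and the two ends of the range are studied in \cite{CR} and \cite{CRY,Ro}. Inside \eqref{range} these works leave an error $o(\Omega|\log\eps|)$. For the Ginzburg-Landau functional, where the density is homogeneous, Sandier and Serfaty \cite{SS} reached an error $o(1)$ per vortex, which would correspond to $o(\Omega)$ here. Much finer results exist near the centrifugal limit of a harmonic trap \cite{DS}. That regime is governed by the lowest Landau level and the vortex cores are not small.

In the present paper we go beyond all terms proportional to the number of vortices. For $\Omega\sim1/\eps$, say, the error drops from $o(\eps^{-1}|\log\eps|)$ to $O(\eps^{-1/2})$. Two effects known in the physics literature become visible. Vortices avoid a strip along the wall, as in rotating helium \cite{SF}, and this lowers the energy by an amount of order $(1+\eps\Omega)\sqrt\Omega\,|\log\eps|^{3/2}$. Moreover, a density gradient distorts the array \cite{SR}. We compute the resulting gain, and find from it the exact range in which a bulk term and a boundary term suffice.

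For the upper bound we deform an optimal configuration of point charges and close it off at a circle. For the lower bound we do not use vortex balls. We insert vortex dipoles into the minimizer, and deduce that its zeros are well separated and of degree one. This is modelled on Lieb's separation argument for Coulomb systems, presented in \cite{RNS}. The problem then becomes electrostatic, and a maximum principle allows us to solve it with an error proportional to the perimeter. We also borrow the ideas of screening from \cite{ACO,SS}, of smearing charges from Onsager (see \cite{RS}), and of a potential function for the mean flow from \cite{CRY,SS}.

\section{The Mathematical Setting}

As in \cite{CY}, $\gpe$ is the minimum of
\begin{equation}
\gpf[\Psi]=\int_{\mathcal B_1}\Big\{|(\nabla-i\vec A)\Psi|^2-\frac{\Omega^2r^2}{4}|\Psi|^2+\frac{|\Psi|^4}{\eps^2}\Big\},\qquad \vec A=\frac\Omega2\,\vec e_z\wedge\vec r,
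\end{equation}
over $\Psi\in H^1(\mathcal B_1)$ with $\|\Psi\|_2=1$, where $\mathcal B_1$ is the unit disc. Omitting the first term gives the TF functional, with minimum $\tfe$ and minimizing density $\rho$ (see the Appendix). We abbreviate
\[
\omega=\eps\Omega,\qquad\Lambda=|\log\eps|,\qquad\delta=\eps^2\Omega\Lambda,\qquad P=\rho(1)=\max\rho\asymp1+\omega .
\]
Our expansion involves two universal constants, defined by the following known results.

\emph{The core constant.} A nonconstant map $v:\R^2\to\mathbb C$ minimizes $\int|\nabla v|^2+(1-|v|^2)^2$ under compactly supported perturbations if and only if it equals the radial vortex $f_0(r)e^{i\vartheta}$ up to translation, constant phase and conjugation \cite{Sh,Sa,Mi}. One has $0<f_0<1$ for $r>0$, $f_0'(0)>0$, $1-f_0=O(r^{-2})$ and $f_0'=O(r^{-3})$ \cite{HH}. Its energy in the disc of radius $t$ is therefore $2\pi(\log t+\gamma)+O(t^{-2})$ for some constant $\gamma$. Extending a competitor by $e^{i\vartheta}$ and matching it to the vortex far away, we see that
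\begin{equation}\label{core}
\int_{r<t}|\nabla v|^2+(1-|v|^2)^2\ge2\pi(\log t+\gamma)\qquad\text{if }v=e^{i\vartheta}\text{ for }r=t.
\end{equation}

\emph{The jellium constant.} Let $\mathbb T_n$ be the square torus of area $2\pi n$. For a set $Q$ of $n$ points let $-\Delta h=2\pi\sum_{p\in Q}\delta_p-1$ and
\begin{equation}
W(Q)=\lim_{t\to0}\Big\{\int_{\dist(x,Q)>t}|\nabla h|^2+2\pi n\log t\Big\},\qquad w_n=\frac{\min W}{2\pi n}.
\end{equation}
By \cite[Theorem 2]{RNS}, $w_n$ has a finite limit $w_*$. By the same theorem, a minimizer has $l^2/2\pi+O(l)$ points in every square of sufficiently large side $l$, uniformly in $n$. The recent computer-assisted results \cite{OA,Ri} identify $w_*$ with its value for the triangular lattice,
\[
\log\frac{4\pi^{3/2}}{\sqrt3\,\Gamma(1/3)^3}\approx-0.402 .
\]
Our proofs do not use this identification.

The energy per unit mass and unit vorticity turns out to be
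\begin{equation}
L(r)=\frac12\log\frac{\rho(r)}{\eps^2\Omega}+\gamma+w_* .
\end{equation}
We put $L_1=L(1)$, and $\rho L=0$ where $\rho=0$. To an array of radius $R$ surrounded by irrotational flow we assign the energy
\begin{equation}\label{Ev}
\vf(R)=\Omega\int_{r<R}\rho L+\frac{\Omega^2}4\int_{R<r<1}\rho\,\Big(r-\frac{R^2}r\Big)^2,\qquad\ve=\min_{0\le R\le1}\vf(R).
\end{equation}

\section{The Main Results}

The result to be improved reads as follows.

\begin{teo}[Subleading energy asymptotics \cite{CY}]\label{old}
In the range \eqref{range},
\[
\gpe=\tfe+\tfrac12\Omega\,\big|\log\min\{\eps,\eps^2\Omega\}\big|\,(1+o(1)).
\]
\end{teo}

Our main theorem covers all of this range, and slower rotations as well.

\begin{teo}[Energy to boundary order]\label{main}
There are constants $\eps_0,\delta_0,C>0$ such that, for $\eps\le\eps_0$, $\Omega\ge1$ and $\delta\le\delta_0$,
\begin{equation}\label{mainest}
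\Big|\gpe-\tfe-\ve+\frac\pi{64}\,\omega^2\Lambda^2|\log\delta|\Big|\le C\big((1+\omega)\sqrt\Omega+\omega^2\Lambda^2\big).
\end{equation}
\end{teo}

Since $\omega^2\Lambda^2=\delta\,\Omega\Lambda$, this contains Theorem \ref{old}. For $\Omega\le\eps^{-2}\Lambda^{-4}$ the remainder is $O(P\sqrt\Omega)$, that is, the density at the wall times the number of vortices in the outermost row. Evaluating $\ve$ gives an explicit formula.

\begin{cor}[Bulk and boundary terms]\label{explicit}
Assume \eqref{range}. The expansion
\begin{equation}\label{expl}
\gpe=\tfe+\frac\Omega2\int_{\mathcal B_1}\rho\log\frac{\rho}{\eps^2\Omega}+(\gamma+w_*)\,\Omega-\frac{4\pi}3P\sqrt\Omega\,L_1^{3/2}+O\big((1+\omega)\sqrt\Omega\big)
\end{equation}
holds if and only if
\begin{equation}\label{range2}
\Lambda^4\lesssim\Omega\lesssim\eps^{-2}\Lambda^{-4}(\log\Lambda)^{-2}.
\end{equation}
\end{cor}

The proof also describes the vortices and locates the edge of the array.

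\begin{teo}[Distribution of the vortices]\label{vort}
There are constants $K,c,C>0$ such that, under the assumptions of Theorem \ref{main}, the zeros of any minimizer in
\[
\mathcal A=\{\rho\ge2KP\sqrt\delta,\ r\le1-C\Omega^{-1/2}\}
\]
are nondegenerate, of degree $+1$, and at mutual distances at least $c\,\Omega^{-1/2}$. If \eqref{range2} holds and $R_*=1-\sqrt{L_1/\Omega}$, then
\begin{enumerate}
\item an annulus $\{r_1<r<R_*\}\subset\mathcal A$ contains $\frac\Omega2(R_*^2-r_1^2)+O(\sqrt\Omega\,P/\rho(r_1))$ zeros;
\item for $y\ge0$, the set $\mathcal A\cap\{r\ge R_*+y\,\Omega^{-1/2}\}$ contains $O(\sqrt\Omega/(1+y^2))$ zeros.
\end{enumerate}
\end{teo}

A uniform array would have about $\sqrt{L_1\Omega}$ vortices beyond $R_*$.

\section{Energy Upper Bound}

\subsection{Notation and the mean flow}

From now on lengths are measured in units of $\Omega^{-1/2}$. Put $N=\sqrt\Omega$, $\beta=\eps^2\Omega$, $x=N\vec r$ and $\psi(x)=\Psi(\vec r)$, so that $\omega^2=\beta N^2$ and $\delta=\beta\Lambda$. Let $r,\vartheta$ be the polar coordinates of $x$. We write $B_t(p)$ for discs, $B_t=B_t(0)$, $\vartheta_p=\arg(x-p)$, $x^\perp=(-x_2,x_1)$ and $\nabla_A=\nabla-ix^\perp/2$. The TF density is the positive part of $\tilde\rho=P-\beta(N^2-r^2)/8$. Under the constraint $\int|\psi|^2=N^2$,
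\begin{equation}\label{split}
\gpf-\tfe=\int_{B_N}\Big\{e(\psi)+\frac2\beta(\rho-\tilde\rho)|\psi|^2\Big\},\qquad e(\psi)=|\nabla_A\psi|^2+\frac{(|\psi|^2-\rho)^2}\beta .
\end{equation}
The admissible error is $\Rem=PN+\omega^2\Lambda^2$. For bounded $N$ the theorem follows from \eqref{split} with the trial function $\sqrt\rho$, so we take $N$ large.

We fix a large number $K$, and then choose $\delta_0$ and $\eps_0$ small. Let $\rho_0=KP\sqrt\delta$ and $\T=\{x\in B_N:\rho>\rho_0\}$. On $\T$ we define the healing length $\lambda=\sqrt{\beta/\rho}$ and $\kappa=\lambda+\beta N/\rho$. The Appendix shows that on $\T$
\begin{equation}\label{point}
|\nabla\rho|\le\rho\kappa,\quad|D^2\rho|\le\rho\kappa^2,\quad\Lambda\kappa^2\le CK^{-2},\quad c\eps\le\lambda\le C\eps^{1/4},\quad L\asymp\Lambda,
\end{equation}
with constants independent of $K$. Thus $\rho,\lambda,\kappa$ are nearly constant on discs of fixed size. It also shows that
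\begin{gather}
\int_\T\big\{\rho\kappa(1+\Lambda\kappa)^2+P\Lambda\lambda^{3/2}\big\}+\Lambda\log\Big(2+\frac NP\Big)\int_\T\rho\kappa^2\le C\Rem,\label{int1}\\
\Lambda^2\int_{\rho\ge P/3}\rho\kappa^2+\Lambda\rho_0\,\big|\{x\in B_N:|\tilde\rho|<4\rho_0\}\big|\le C\Rem.\label{int2}
\end{gather}
Let $\chi$ be smooth and nondecreasing, with $\chi=0$ on $[0,2]$ and $\chi=1$ on $[3,\infty)$. Put $\Fb=\rho L\,\chi(\rho/\rho_0)$. Then $|\nabla\Fb|\le C\Lambda|\nabla\rho|$ and $|D^2\Fb|\le C\Lambda\rho\kappa^2$ uniformly in $K$. Again by the Appendix,
\begin{equation}\label{S}
S\equiv\int_{B_N}\frac{|\nabla\Fb|^2}{4\rho}=\frac\pi{64}\,\omega^2\Lambda^2|\log\delta|+O(\Rem).
\end{equation}
We thus have to prove that $\gpe=\tfe+\ve-S+O(\Rem)$.

In the new units $\vf(R)=\int_{B_R}\rho L+\int_{B_N}\rho v_R^2$, where $v_R=\frac12[r-R^2/r]_+$. With $F_R(r)=2\int_r^N\rho v_R\,dr'$ we have
\begin{equation}\label{der}
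\frac{d\vf}{d(R^2)}=\pi(\rho L-F_R)(R),\qquad\frac{d^2\vf}{d(R^2)^2}\le CP\log\frac{2N}R .
\end{equation}
Henceforth $R$ is a minimizer of $\vf$. By \eqref{der}, $R<N$ and
\begin{equation}\label{match}
0<F_R(R)\le(\rho L)(R),\qquad\text{with equality on the right if }R>0 .
\end{equation}
For $r>R$ we have $(r-R)/2\le v_R\le r-R$, so $\frac12\rho(R)(N-R)^2\le F_R(R)\le P(N-R)^2$. As $\beta N\sqrt\Lambda=\omega\sqrt\delta$, it follows that
\begin{equation}\label{collar}
N-R\le C\sqrt\Lambda,\qquad\rho\ge\tfrac34P\ \text{ for }r\ge R-\sqrt\Lambda,\qquad N-R\ge c\sqrt\Lambda\ \text{ if }R>0.
\end{equation}

\subsection{Smeared charges}

Fix $\eta\le1/10$. A set $Q$ is called \emph{separated} if its mutual distances are at least $2\eta$. We put $k_p=2\eta^{-2}1_{B_\eta(p)}$, which has mass $2\pi$, and $\nu_Q=\sum_{p\in Q}k_p$.

Suppose that $\curl X=-1$ in $B_\eta(p)$. Then $j=X+\nabla\vartheta_p$ is the velocity of a point vortex, and $E=X+\eta^{-2}(x-p)^\perp$ has curl $k_p-1$. The two fields agree on $\partial B_\eta(p)$. Since $X$ has circulation $-\pi t^2$ on $\partial B_t(p)$, expanding the squares gives
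\begin{equation}\label{smear}
\int_{B_\eta(p)\setminus B_t(p)}|j|^2+\int_{B_t(p)}|X|^2=\int_{B_\eta(p)}|E|^2+2\pi(c_\eta-\log t)+\pi t^2,
\end{equation}
where $c_\eta=\log\eta-(1+\eta^2)/4$. We set $e_*=w_*-c_\eta$.

\begin{lem}[Reference configuration]\label{ref}
Let $n$ be large and let $Q_n$ minimize $W$. Its mutual distances are at least $1/2$. The divergence free field $E_n$ of mean zero with $\curl E_n=\nu_{Q_n}-1$ is bounded uniformly in $n$. If $Q\subset\mathbb T_n$ is separated and $\curl E=\nu_Q-1$, then
\[
\int_{\mathbb T_n}|E|^2\ge\int_{\mathbb T_n}|E_n|^2=(w_n-c_\eta)|\mathbb T_n| .
\]
\end{lem}

\begin{proof}
We follow Lieb. Let $G$ be the Green function of the torus and $p\in Q_n$. By minimality, $h-G(\cdot-p)$ attains its minimum at $p$. On bounded sets $G+\log|\cdot|$ is constant up to $o(1)$ as $n\to\infty$, so $g=h+\log|\cdot-p|$ satisfies $g\ge g(p)-o(1)$ there. Averaging over $\partial B_1(p)$ gives
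\[
\sum_{q\ne p}\log_+\frac1{|q-p|}\le\frac14+o(1),
\]
which proves the first claim. In $B_l(p)$, the function $g$ is now the sum of $|x-p|^2/4$, boundedly many logarithms and a harmonic function. By the lower bound on $g$ and Harnack's inequality, the harmonic part has gradient at most $C_l$ in $B_{l/2}(p)$. For a fixed large $l$ these discs cover the torus, by the counting result quoted in Section 2. Hence $E_n$ is bounded. The last claim follows from \eqref{smear} with $t\to0$, since the divergence free field of mean zero has the least norm for a given curl.
\end{proof}

We choose $n\gg N^2$ with $|w_n-w_*|\le1/N$.

By Bogovskii's formula, a function $g$ of mean zero supported in a disc of radius $l$ is the curl of a field $Y$ supported in that disc, with
\begin{equation}\label{bog}
\|Y\|_1\le Cl\|g\|_1,\qquad\|Y\|_\infty\le Cl\|g\|_\infty .
\end{equation}

\begin{lem}[Filling a gap]\label{fill}
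For each $M$ there are $D$ and $C$ with the following property. Let $a\ge4D$. Let $q$ equal $1$ on the gap $\{a<r<a+D\}$ and vanish at distances larger than $4$ from it, with $|q|\le M$ and $\int q\in2\pi\Z$. Then there are a set $Q\subset\Z^2$ in the gap, at distance at least $1$ from its boundary, and a field $Y$ supported within distance $C$ of the gap, such that $\curl Y=\nu_Q-q$ and $|Y|\le C$.
\end{lem}

\begin{proof}
The integral of $q$ over an angular sector is $1+O(M/D)$ times the area of the gap in that sector. For large $D$ we can therefore cut the gap into sectors of arc length between $D$ and $3D$, each with $\int q$ a positive multiple of $2\pi$. The density of $\Z^2$ exceeds $1/2\pi$, so each sector contains the required number $\int q/2\pi$ of admissible points. Now apply \eqref{bog} to each sector.
\end{proof}

\subsection{The trial function}

\begin{pro}[Energy upper bound]\label{upper}
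$\gpe\le\tfe+\ve-S+C\Rem$.
\end{pro}

\begin{proof}
\emph{Step 1: the vortex positions.} Let
\[
\xi=1-\chi(6\rho/P),\qquad j_1=\xi\,\frac{\nabla^\perp\Fb}{2\rho}\equiv q_1(r)\,x^\perp,\qquad m_1=1+\curl j_1 .
\]
The map $\Phi(x)=x\sqrt{1+2q_1}$ has Jacobian $m_1$ and satisfies $|D\Phi-I|\le C\Lambda\kappa^2$. It is a diffeomorphism for large $K$, and it is the identity where $\rho\le2\rho_0$ or $\rho\ge P/2$.

Take a translate of $(Q_n,E_n)$, extended periodically. The pull-back $\Phi^*E_n=D\Phi^TE_n\circ\Phi$ has curl $m_1(\nu_{Q_n}\circ\Phi-1)$. For $p\in\Phi^{-1}(Q_n)$, the function $k_p-m_1k_{\Phi(p)}\circ\Phi$ is bounded, has mean zero and has $L^1$ norm $O(\Lambda\kappa^2)$. Adding to $\Phi^*E_n$ the corresponding fields \eqref{bog}, we get a bounded field $E_1$ with $\curl E_1=\nu_{\Phi^{-1}(Q_n)}-m_1$.

If $R\ge6D$, let $R'\le R$ be maximal with $R'^2\in2\Z$. Cut $E_1$ off between the radii $R'-D-1$ and $R'-D$, and keep the points whose discs lie where the cutoff equals one. Then fill the gap $\{R'-D<r<R'\}$ by Lemma \ref{fill}. The integrality condition holds because $\int_{B_{R'}}m_1=\pi R'^2$. We obtain a separated set $Q$ and a bounded field $E$ with
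\[
\curl E=\nu_Q-m_11_{B_{R'}},\qquad E=E_1\ \text{ for }r<R-C,\qquad E=0\ \text{ for }r>R+C.
\]
If $R<6D$, then $j_1=0$ by \eqref{collar}, and we take $R'=0$, $Q=\emptyset$, $E=0$. In both cases \eqref{der} gives $\vf(R')\le\ve+CP\log(2N)$.

The field $\hat\jmath=E+j_1-v_{R'}\vec e_\vartheta$ has curl $\nu_Q-1$. We expand its square and use $\int\Fb\nu_Q=\int_{B_{R'}}\Fb-\int\nabla^\perp\Fb\cdot(E+j_1)$ to find
\begin{align}
\int\rho|\hat\jmath|^2+(\Fb-e_*\rho)\nu_Q={}&\int_{B_{R'}}\Fb+\int\rho v_{R'}^2-\int(2\xi-\xi^2)\frac{|\nabla\Fb|^2}{4\rho}\notag\\
&-\int(1-\xi)\nabla^\perp\Fb\cdot E+\int\rho(|E|^2-e_*\nu_Q)+O(PN).\label{ub}
\end{align}
The first three terms on the right sum to at most $\ve-S+C\Rem$, by \eqref{int2}. Averaged over the translates, $\Phi^*E_n(x)$ has mean zero and mean square $e_*+O(N^{-1}+\Lambda\kappa^2)$. Also $\int\rho\nu_Q=\int_{B_{R'}}\rho m_1+O(PN)$, since $E$ is bounded. The average of the two remaining integrals is thus at most
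\[
C\Big(PN+\Lambda\beta N^2+\int_\T(\Lambda\rho\kappa^2+\Lambda^2\rho\kappa^3)\Big)\le C\Rem .
\]
We fix a translate for which \eqref{ub} is at most $\ve-S+C\Rem$.

\emph{Step 2: the wave function.} Let $j=\hat\jmath+\sum_{p\in Q}1_{B_\eta(p)}(\nabla\vartheta_p-\eta^{-2}(x-p)^\perp)$. Its curl is $2\pi\sum\delta_p-1$, so $j=\nabla\varphi-x^\perp/2$ with $e^{i\varphi}$ single valued. Put $\lambda_p^2=\beta/\max\{\rho(p),\rho_0\}$ and $t_p=\sqrt{\lambda_p}$. Let $\zeta$ equal $f_0(|x-p|/\lambda_p)$ in $B_{t_p/2}(p)$, equal $1$ outside the discs $B_{t_p}(p)$, and be radially affine in between. Finally let
\[
\psi_1=g\,\zeta\,e^{i\varphi},\qquad g^2=\rho^2/\max\{\rho,\tau\},\qquad\tau=\beta N^{2/3}.
\]
Then
\[
e(\psi_1)\le\rho\Big(|\nabla\zeta|^2+\zeta^2|j|^2+\frac\rho\beta(1-\zeta^2)^2\Big)+|\nabla g|^2+|\nabla g^2||\nabla\zeta|+\frac{\rho^2}\beta1_{\rho<\tau}.
\]
At most $CN^2/P$ cores meet the support of $\rho$. By \eqref{coarea}, the last three terms contribute $O(\omega^2\Lambda)$, $O(PN)$ and $O(\omega^2)$.

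Consider the first term in $B_\eta(p)$, where $X=j-\nabla\vartheta_p$ is $O(1+\Lambda\kappa)$. If $\rho(p)\ge3\rho_0$, we replace $\rho$ by $\rho(p)$ at the cost $O(\rho\kappa(1+\Lambda\kappa)^2)$. In $B_{t_p}(p)$ the cross term $2\zeta^2X\cdot\nabla\vartheta_p$ has negative integral. By the definition of $\gamma$ and \eqref{smear}, the disc contributes at most
\[
\int_{B_\eta(p)}\rho|\hat\jmath|^2+2\pi\rho(p)\big(L(p)-e_*\big)+C\rho\kappa(1+\Lambda\kappa)^2 .
\]
Since $k_p$ is radial, the middle term equals $\int(\Fb-e_*\rho)k_p+O(\rho\kappa+\Lambda\rho\kappa^2)$. Each of the other discs meeting the support contributes $O(\rho_0\Lambda)$. From \eqref{int1}, \eqref{int2} and Step 1 we get $\int e(\psi_1)\le\ve-S+C\Rem$, which is $O(N^2\Lambda)$.

\emph{Step 3: normalization.} We have $|\psi_1|^2\le\rho$ and
\[
\int(\rho-|\psi_1|^2)\le C\tau^2/\beta+C\beta\Lambda N^2/P\le C\delta N^2P^{-1/2}.
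\]
Hence the normalizing factor $c_1$ obeys $0\le c_1^2-1\le C\delta P^{-1/2}$. It raises the kinetic energy by at most $C\delta N^2\Lambda$, and the other term of $e$ by at most $\beta^{-1}(c_1^2-1)^2PN^2$. Both are $O(\omega^2\Lambda^2)$. The last term in \eqref{split} vanishes.
\end{proof}

\section{Energy Lower Bound}

Let $\psi$ be a minimizer, $Z$ its zero set, and $j={\rm Im}(\bar\psi\nabla_A\psi)/|\psi|^2$. We write $d(x)=\dist(x,\partial\T)$ for $x\in\T$. Proposition \ref{upper}, used with one fixed $K$, gives
\begin{equation}\label{apriori}
\gpe-\tfe\le CN^2\Lambda,\qquad\text{and hence}\qquad\int|\psi|^4\le CPN^2 .
\end{equation}
The constants in the next subsection do not depend on $K$, which we may still enlarge.

\subsection{Separation of the vortices}

The GP equation reads $-\nabla_A^2\psi=2\beta^{-1}(\varrho-|\psi|^2)\psi$ with Neumann conditions. Here $\varrho=\tilde\rho+\sigma$ and $\sigma$ is a constant.

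\begin{lem}[Bounds on the minimizer]\label{sup}
One has $|\sigma|\le C\sqrt{P\delta}$, so that $\rho/2\le\varrho\le2\rho$ on $\T$ for large $K$. Let $u=\psi/\sqrt\varrho$ and $f=|u|$. Where $d\ge\Lambda^{-3}$, one has $f\le1+C\sqrt\lambda$ and $|\nabla_Au|\le C/\lambda$.
\end{lem}

\begin{proof}
Testing the equation with $\bar\psi$ gives
\[
\sigma N^2=\int\Big\{\frac\beta2|\nabla_A\psi|^2+(\rho-\tilde\rho)|\psi|^2+(|\psi|^2-\rho)^2+\rho(|\psi|^2-\rho)\Big\}.
\]
The bound on $\sigma$ follows from \eqref{split}, \eqref{apriori} and the Schwarz inequality. On a disc of radius $\sqrt\lambda$ let $w=|\psi|^2-\sup\varrho$. Then $\Delta w\ge4w^2/\beta$ where $w>0$. Comparison with $C\beta\lambda(\lambda-|y|^2)^{-2}$, with $y$ measured from the center, gives $w\le C\beta/\lambda=C\rho\lambda$ at the center. This bounds $f$. The gradient bound is the interior elliptic estimate on the scale $\lambda$, after a linear change of gauge.
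\end{proof}

The current is divergence free, so $|\psi|^2j=-\nabla^\perp H$ for some function $H$. By the lemma, $|\nabla H|\le C\varrho/\lambda$ where $d\ge\Lambda^{-3}$. The next inequality says that $H$ cannot vary faster than it does near a single vortex.

\begin{lem}[Dipole inequality]\label{dipole}
If $d(x)\ge4\Lambda^{-3}$ and $\lambda(x)\le|x-y|\le\min\{d(x)/4,\log\Lambda\}$, then
\[
|H(x)-H(y)|\le\frac{\varrho(x)+\varrho(y)}2\log\frac{|x-y|}{\lambda(x)}+C\varrho(x).
\]
\end{lem}

\begin{proof}
If $v$ is Lipschitz and $\psi v$ is normalized, the GP equation gives, as in \cite{LM},
\begin{equation}\label{decouple}
0\le\gpf[\psi v]-\gpe=\int|\psi|^2\big\{|\nabla v|^2+2j\cdot{\rm Im}(\bar v\nabla v)\big\}+\beta^{-1}|\psi|^4(1-|v|^2)^2 .
\end{equation}
By the bound on $\nabla H$ we may assume $\ell=|x-y|\ge4\lambda$. Take $v$ with modulus $\min\{1,|\cdot-x|/\lambda,|\cdot-y|/\lambda\}$ and phase $\vartheta_y-\vartheta_x$, the phase being cut off to zero in $B_{3\ell}(x)\setminus B_{2\ell}(x)$. By Lemma \ref{sup},
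\[
\int|\psi|^2|\nabla v|^2\le2\pi(\varrho(x)+\varrho(y))\log(\ell/\lambda)+C\varrho .
\]
The curl of ${\rm Im}(\bar v\nabla v)$ is $O(\lambda^{-2})$ and is supported in the two cores. So the second term of \eqref{decouple} equals $4\pi(H(y)-H(x))+O(\varrho)$.

The mass lost is $O(\beta)$, and it is restored by multiplying $v$ by $1+O(\eps^2)$. By \eqref{apriori}, the last term of \eqref{decouple} is then $O(\varrho+\eps^2P)$, and $\eps^2P\le\eps\rho_0$. This bounds $H(x)-H(y)$ from above. For the other sign use $\bar v$.
\end{proof}

\begin{lem}[Vortex cores]\label{cores}
The zeros in $\{d\ge\Lambda^{-2}\}$ are nondegenerate and have degree $\pm1$. Their distance to the other zeros, divided by $\lambda$, tends to infinity uniformly as $\eps\to0$. In this region, with $s=\min\{\Lambda^{-3},\dist(\cdot,Z)\}$,
\begin{equation}\label{weak}
f\ge c\min\Big\{1,\frac s\lambda\Big\},\quad|j|\le\frac Cs\Big(1+\frac s\lambda\Big)^{1/10},\quad|1-f|+\lambda|\nabla f|\le C\Big(1+\frac s\lambda\Big)^{-9/5}.
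\end{equation}
\end{lem}

\begin{proof}
Blow $u$ up on the scale $\sqrt{\beta/\varrho}$ around any sequence of points with $d\ge\Lambda^{-2}/2$. After a linear change of gauge, a subsequence converges in $C^1_{\rm loc}$.

We claim that the limit is a local minimizer. Put $I_2=\int|\nabla_A\psi|^2-2\beta^{-1}\varrho|\psi|^2$ and $I_4=\beta^{-1}\int|\psi|^4$. Then $\psi$ minimizes $I_2+I_4$ at fixed mass, and $I_2+2I_4=0$. A fixed compactly supported perturbation of the blow-up changes $I_2$ and $I_4$ by $O(\varrho)$. It requires a normalizing factor with $c_1^2-1=O(\eps^2)$. This factor changes $I_2+I_4$ by
\[
(c_1^2-1)(I_2+2I_4)+(c_1^2-1)^2I_4=O(\eps^2P)=o(\varrho),
\]
which proves the claim.

By Section 2, the limit is a unimodular constant or a radial vortex. This proves the assertions on the zeros, and \eqref{weak} for bounded $s/\lambda$. It also shows that $f$ is as close to $1$ as we wish once $s/\lambda$ is large.

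At a point $x$ of the latter kind, $\dv(\nabla H/(\varrho f^2))=1$ in $B_{s/2}(x)$, and the coefficient has small relative oscillation. By Lemma \ref{dipole}, $H$ oscillates there by at most $C\varrho\log(s/\lambda)$. The interior $W^{1,40}$ estimate for nearly constant coefficients \cite{Me} and Morrey's inequality bound its oscillation on $B_\lambda(x)$ by $C\varrho(\lambda/s)^{19/20}\log(s/\lambda)$. The coefficient is Lipschitz on the scale $\lambda$, so Schauder estimates give $|j|\le C\lambda^{-1}(\lambda/s)^{9/10}$.

Finally, the modulus satisfies
\[
-\varrho^{-1}\dv\big(\varrho\nabla(1-f)\big)+2\beta^{-1}\varrho f(1+f)(1-f)=f|j|^2+O(\kappa^2).
\]
An exponential barrier gives $|1-f|\le C(\lambda/s)^{9/5}+Ce^{-cs/\lambda}$. The gradient estimate on the scale $\lambda$ completes the proof.
\end{proof}

\begin{pro}[Separation of the vortices]\label{sep}
Let $d_1=\min\{1,d-\Lambda^{-2}\}$. There are absolute constants $c_0,l_0>0$ such that the following holds for large $K$.
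\begin{enumerate}
\item A zero $a$ with $d_1(a)>0$ has distance at least $c_0d_1(a)$ from all other zeros.
\item A zero $a$ with $d(a)\ge l_0$ has degree $+1$, and for $2\lambda\le t\le c_0/4$
\begin{equation}\label{L4}
\Big(t^{-2}\int_{B_t(a)\setminus B_{t/2}(a)}|j-\nabla\vartheta_a|^4\Big)^{1/4}\le C\Big(1+\Lambda\kappa+\frac\lambda{t^2}\Big).
\end{equation}
\end{enumerate}
\end{pro}

\begin{proof}
Let $n_p$ be the degree of a zero $p$. Let $M,l_1$ be large fixed numbers, and take $K\ge l_1$. Consider a zero $a$ and a length $\ell$ with $\lambda\ll\ell\le1$ and $M\ell\le\min\{l_1,d(a)/4\}$. Assume that $B_{2M\ell}(a)$ lies in $\{d_1>0\}$ and that its zeros have mutual distances at least $\ell/2$.

Let $B=B_{M\ell}(a)$, and let $B^\circ$ consist of the points of $B$ at distance at least $\lambda=\lambda(a)$ from $Z$. Put
\[
\mu=\sqrt{\varrho/\varrho(a)},\qquad\HH=\frac{H-H(a)}{\varrho(a)\,\mu},\qquad T=(1-f^2)j .
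\]
On $B$ we have $(\mu+\mu^{-1})/2=1+O(\kappa^2l_1^2)=1+O(1/\Lambda)$. Lemma \ref{dipole} therefore gives
\begin{equation}\label{Hlow}
|\HH(y)|\le\log_+(|y-a|/\lambda)+C .
\end{equation}
From $-\dv(\nabla H/\varrho)=\curl(j-T)$ and $|\HH\,\mu\,\Delta\mu^{-1}|\le C\Lambda\kappa^2$ we obtain
\begin{equation}\label{Heq}
-\Delta\HH=\mu\Big(2\pi\sum_pn_p\delta_p-1-\curl T\Big)+O(K^{-2})\qquad\text{in }B.
\end{equation}
By \eqref{weak},
\[
|T(y)|\le C\sum_p|y-p|^{-1}(1+|y-p|/\lambda)^{-17/10}+\lambda^{3/2},
\]
where $p$ runs over the zeros in $B_{2M\ell}(a)$. Each term of the sum has integral $O(\lambda)$. Write $\mu\curl T=\curl(\mu T)-\nabla^\perp\mu\cdot T$ and replace $T$ by $1_BT$. On $B^\circ$, the logarithmic potential of this distribution is bounded by $C\sum_p\lambda/|y-p|+o(1)\le C+o(1)$. Consequently, on $B^\circ$,
\begin{equation}\label{rep}
\HH(y)=-\sum_{p\in Z\cap B}n_p\mu(p)\log|y-p|+\tfrac14|y-a|^2+w(y)+O(1),
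\end{equation}
with $w$ harmonic in $B$. For small $\eps$ the term $O(1)$ is bounded independently of $M$ and $l_1$.

Subtract from \eqref{rep} its average over $\partial B_\lambda(a)$, and use \eqref{Hlow}. This gives, with an absolute constant $C_0$,
\begin{equation}\label{key}
\sum_{p\ne a}n_an_p\mu(p)\log\frac{|a-p|}{|y-p|}+\frac{n_a}4|y-a|^2+n_a\big(w(y)-w(a)\big)\ge-C_0,\qquad y\in B^\circ .
\end{equation}
Apply this on a circle of radius between $3M\ell/4$ and $M\ell$ that keeps a distance $\ell/C_M$ from $Z$. Harnack's inequality then gives $|w-w(a)|\le C_M$ on $B_{M\ell/2}(a)$.

If a zero $p\in B_{M\ell/3}(a)$ had degree $-n_a$, then \eqref{key} at $|y-p|=\lambda$ would give $\log(\ell/\lambda)\le C_M$, which is false. So all these zeros have degree $n_a$. Averaging \eqref{key} over a circle in $B^\circ$ around $a$, of radius $t\in(M\ell/4,M\ell/3)$, we find
\begin{equation}\label{key2}
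\frac12\sum_{p\ne a}\log_+\frac t{|a-p|}\le C_0+\frac{n_at^2}4 .
\end{equation}
We fix $l_1$ with $l_1^2>64C_0$.

For Item 1 choose $M$ with $\log(M/4)>2C_0+2$, and let $c_0=1/(4M)$. Among the pairs of zeros with $d_1(a)>0$, let $(a,a')$ minimize $|a-a'|/d_1(a)$. If the minimum is below $c_0$, the assumptions above hold with $\ell=|a-a'|$. Indeed, $d_1\ge d_1(a)/2$ on $B_{2M\ell}(a)$, and $\ell\gg\lambda$ by Lemma \ref{cores}. The term $p=a'$ then violates \eqref{key2}.

For Item 2 take $\ell=c_0$, $M=l_1/c_0$ and $l_0=4l_1+2$. Then \eqref{key2} excludes $n_a=-1$. By \eqref{Heq} and the bound on $w$, the field $\nabla(\HH+\log|\cdot-a|)$ equals, in $B_{c_0/4}(a)$, a bounded field plus a Calder\'on-Zygmund transform of $1_B\mu T$. The part of $T$ in $B_{2t}(a)\setminus B_{t/4}(a)$ is pointwise $O(\lambda/t^2)$, and the rest has $L^1$ norm $O(\lambda)$. So the $L^4$ mean of the transform over the annulus in \eqref{L4} is $O(\lambda/t^2)$. Since $j=T-\mu^{-1}\nabla^\perp\HH+O(\Lambda\kappa)$, we obtain \eqref{L4}.
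\end{proof}

\subsection{Reduction to an electrostatic problem}

We now take $\eta\le c_0/4$. Let $Q$ be the set of zeros with $d\ge l_0$. A zero with $N-l_0<|a|\le N-1/\Lambda$ is called \emph{marginal}, and $n_{\rm m}$ is the number of these. Put
\[
\U=\{\rho>2\rho_0,\ r<N-2/\Lambda\}.
\]
The set $\{\rho\ge2\rho_0\}$ has distance at least $c\sqrt\Lambda$ from $\{\rho\le\rho_0\}$. Hence every zero within $1/\Lambda$ of $\U$ is in $Q$ or is marginal.

Let $a\in Q$. By \eqref{L4} there is $t\in(\sqrt\lambda/2,\sqrt\lambda)$ such that the mean square of $j-\nabla\vartheta_a$ on $\partial B_t(a)$ is at most $C(1+\Lambda\kappa)^2$. Near $a$ we write $j=\nabla\vartheta_a+\nabla\phi-(x-a)^\perp/2$ with $\phi$ single valued. Define $X$ as $j-\nabla\vartheta_a$, but with $\phi$ replaced by its harmonic extension inside $B_t(a)$. Then $\curl X=-1$ and $\int_{B_t(a)}|X|^2\le C\lambda(1+\Lambda\kappa)^2$.

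We put $E=X+\eta^{-2}(x-a)^\perp$ in $B_\eta(a)$ for $a\in Q$, $E=0$ in $B_{\sqrt\lambda}(a)$ for marginal $a$, and $E=j$ elsewhere. Away from the marginal discs, $\curl E=\nu_Q-1$ in $\U$.

\begin{lem}[Extraction of the core energies]\label{reduce}
\[
\gpe-\tfe\ge\int_\U\rho\big\{|E|^2+(L-e_*)\nu_Q\big\}+cP\Lambda n_{\rm m}-C\Rem .
\]
\end{lem}

\begin{proof}
Let $a\in Q$, and let $t,\phi$ be as above. Put $v=\rho^{-1/2}|\psi|e^{i(\vartheta_a+\phi)}$. In $B_t(a)$,
\[
e(\psi)\ge\rho\Big\{|\nabla v|^2+\frac\rho\beta(1-|v|^2)^2-C\kappa\big|\nabla|v|\big|-C|x-a|(1+|j|)\Big\}.
\]
By \eqref{weak} and \eqref{L4}, the last two terms in braces integrate to $O(\kappa(1+\Lambda\kappa))$.

Truncate $|v|$ at $1$, which lowers the first two terms, and extend $v$ to $B_{2t}(a)$ as follows. Interpolate $\phi$ linearly to its mean over $\partial B_t(a)$. Interpolate the modulus linearly to $1$ within a layer of width $\lambda$. On $\partial B_t(a)$ we have
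\[
\big|1-|v|\big|+\lambda\big|\nabla|v|\big|\le C(\lambda^{9/10}+|\sigma|/\rho),
\]
so the energy of the extension is at most
\[
2\pi\log2+C\lambda(1+\Lambda\kappa)^2+C\lambda^{-1/2}\sigma^2/\rho^2 .
\]
We apply \eqref{core} on $B_{2t}(a)$. Since $\rho$ varies by a factor $1+O(\kappa t)$ and $\sigma^2\le CP\Lambda\rho\lambda^2$,
\begin{equation}\label{corelow}
\int_{B_t(a)}e(\psi)\ge2\pi\rho(a)\Big(\log\frac t\lambda+\gamma\Big)-C\rho\kappa(1+\Lambda\kappa)^2-CP\Lambda\lambda^{3/2}.
\end{equation}

Outside the cores we use
\[
e(\psi)\ge|\psi|^2|j|^2+\beta^{-1}(|\psi|^2-\rho)^2\ge\rho|j|^2-\tfrac\beta4|j|^4 .
\]
On $B_\eta(a)\setminus B_t(a)$ the quartic term contributes $O(\rho\lambda)$, by \eqref{L4}. By the same bound, freezing $\rho$ in $\int\rho|j|^2$ and $\int\rho|E|^2$ costs $O(\rho\kappa(1+\Lambda\kappa)^2)$. Now \eqref{smear} gives
\[
\int_{B_\eta(a)}e(\psi)\ge\int_{B_\eta(a)}\rho\big\{|E|^2+(L-e_*)k_a\big\}
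\]
up to the errors in \eqref{corelow}. These sum to $O(\Rem)$ by \eqref{int1}, because $Q$ is separated.

The marginal discs are disjoint from each other and from the discs $B_\eta(a)$. Each carries energy at least $cP\Lambda$. Indeed, on the circles of radii between $\lambda$ and $\sqrt\lambda$ we have $f\ge c$, and $j$ has circulation $\pm2\pi+o(1)$. In the rest of $\U$, \eqref{weak} bounds the quartic term by $CP\,n_{\rm m}+\int_\T\rho\lambda$. The integrand in the lemma is nonnegative, so we may restrict it to $\U$.
\end{proof}

The next lemma bounds the electrostatic energy without any boundary condition on the field. We need that its first error term contains no logarithm.

\begin{lem}[Electrostatic lower bound]\label{jel}
Let $U=\{r_1<r<r_2\}$ with $0\le r_1<r_2\le N$. Let $Q$ be any separated set, let $0\le m\le2$, and let $\curl E=\nu_Q-m$ in $U$. Then
\[
\int_U(|E|^2-e_*\nu_Q)\ge\Big|\int_U(\nu_Q-1)\Big|-CN-C\log(2+r_2-r_1)\int_U|m-1| .
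\]
\end{lem}

\begin{proof}
Since $\nu_Q\le C$, we may discard sets of area $O(N)$. So we assume that $r_1$ and $r_2-r_1$ exceed a large constant. Let $h\in H^1_0(U)$ solve $-\Delta h=\nu_Q-m$. Then $\int_U|E|^2\ge\int_U|\nabla h|^2$. For $\alpha=\pm1$ let $J(m)$ be the minimum of
\[
\int_U|\nabla h|^2-(e_*+\alpha)\nu_Q
\]
over all separated sets. It suffices to bound $J(m)+\alpha|U|$ from below by the two error terms. From now on $Q$ is a minimizer, and $d_U=\dist(\cdot,\partial U)$.

\emph{Step 1: bounds on $h$.} Comparison with the Green function of the exterior of a unit disc gives $\|k_p\|^2_{H^{-1}(U)}\le C\log(2+d_U(p))$. Let $\bar h(p)$ be the mean of $h$ over $B_\eta(p)\subset U$. Removing or adding one point shows that
\begin{equation}\label{addrem}
\begin{aligned}
\bar h(p)&\le C_1\log(2+d_U(p))&&\text{if }p\in Q,\\
\bar h(p)&\ge-C_1\log(2+d_U(p))&&\text{if }\dist(p,Q)\ge2\eta.
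\end{aligned}
\end{equation}
The function
\[
b=C_1\min\big\{1+r_1\log(r/r_1),\ 1+r_2\log(r_2/r),\ \log(2+r_2-r_1)\big\}
\]
is superharmonic and uniformly Lipschitz, and $C_1\log(2+d_U)\le b\le C(1+d_U)$. We claim that $|h|\le b+C$. Let $M>0$ be the maximum of $h-b$ or of $-h-b$, attained at $x_0$. Let $l$ be a large constant.

Suppose first that $d_U(x_0)\le2l$. Extended by zero, $[\pm h]_+$ has Laplacian at least $-C$. It is at most $M+C$ on $B_{4l}(x_0)$ and vanishes on a fixed fraction of this disc. The mean value inequality gives $M\le(1-c)(M+C)+C$, so $M\le C$.

Suppose now that $d_U(x_0)>2l$. Since $b$ is Lipschitz and $|\Delta h|\le C$, Harnack's inequality gives $|h-h(x_0)|\le C_l$ on $B_{l+1}(x_0)$. The function $h-b$ is subharmonic outside the charged discs, so in its case we may take $x_0$ in the closure of such a disc. Then \eqref{addrem} gives $M\le C$.

In the case of $-h-b$, \eqref{addrem} gives $M\le C$ unless the discs $B_{2\eta}(p)$, $p\in Q$, cover $B_l(x_0)$. If they do, $\int_{B_t(x_0)}\nu_Q\ge3\pi t^2$ for $1\le t\le l$. The mean of $h$ over $\partial B_l(x_0)$ is then at most $h(x_0)+1-l^2/4$. For large $l$ this contradicts the bound $h\ge h(x_0)-Cl$, which holds by the choice of $x_0$.

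The claim follows. It implies $|\nabla h|\le Cd_U$ where $d_U\ge1$.

\emph{Step 2: change of the background.} Let $m_t=1+t(m-1)$, and let $h_t$ belong to a minimizer for $m_t$. Using the same points for $m_{t'}$ gives
\[
J(m_{t'})\le J(m_t)-2(t'-t)\int_Uh_t(m-1)+(t'-t)^2\|m-1\|_{H^{-1}(U)}^2 .
\]
Sum over a fine partition of $[0,1]$ and use Step 1. This yields
\[
J(1)\le J(m)+C\log(2+r_2-r_1)\int_U|m-1|,
\]
so we may assume $m=1$.

\emph{Step 3: comparison with the torus.} By Step 1 and Gauss' theorem, $\int_U\nu_Q=|U|+O(N)$. Let $E_1=-\nabla^\perp h+\tau\nabla\vartheta$. The number $\oint_{\partial B_r}E_1-\int_{B_r}(\nu_Q-1)$ does not depend on $r\in(r_1,r_2)$, and we choose $\tau\in[0,1)$ to make it a multiple of $2\pi$. Since $h$ vanishes on $\partial U$, the two parts of $E_1$ are orthogonal. Thus $\int_U|E_1|^2\le\int_U|\nabla h|^2+C\log N$.

Translate $E_n$ so that $\int_U|E_n|^2\ge(w_n-c_\eta)|U|$. Attach a gap of width $D$ to each side of $U$. Cut $E_1$ off in $\{1<d_U<2\}$, and cut $E_n$ off in the unit layers beyond the gaps. Let $Q'$ consist of the points of either configuration whose discs lie where the respective cutoff equals one. The glued field has curl $\nu_{Q'}-1+q$, where $q$ is bounded independently of $D$. By the choice of $\tau$, the integral of $q$ near each gap lies in $2\pi\Z$.

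Lemma \ref{fill} now gives a separated configuration on $\mathbb T_n$ with a field of energy at most
\[
\int_U|\nabla h|^2+\int_{\mathbb T_n\setminus U}|E_n|^2+CN .
\]
By Lemma \ref{ref}, $\int_U|\nabla h|^2\ge\int_U|E_n|^2-CN\ge e_*|U|-CN$. Hence $J(1)+\alpha|U|\ge-CN$.
\end{proof}

\begin{pro}[Energy lower bound]\label{lower}
$\gpe\ge\tfe+\ve-S-C\Rem$.
\end{pro}

\begin{proof}
Let $F=\Fb$ in $B_R$. For $r\ge R$ let $F$ be $F_R$ times a cutoff that falls linearly from $1$ to $0$ between the radii $N-3/\Lambda$ and $N-2/\Lambda$. By \eqref{match} and \eqref{collar}, $F$ is Lipschitz, vanishes outside $\U$, and satisfies
\begin{equation}\label{slack}
\rho L-F\ge cP\,[r-R]_+^2\ \text{ on }\U,\qquad|\nabla F|\le CP\sqrt\Lambda\ \text{ for }r>R .
\end{equation}
For $r>R$ we have $\dv(v_R\vec e_r)=1$ and $F_R'=-2\rho v_R$. An integration by parts gives $\int_{r>R}(F_R-|\nabla F_R|^2/4\rho)=\int\rho v_R^2$. The cutoff changes this by $O(PN)$. With \eqref{int2} we get
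\begin{equation}\label{dual}
\int_\U\Big(F-\frac{|\nabla F|^2}{4\rho}\Big)\ge\ve-S-C\Rem .
\end{equation}

Let $E$ and $Q$ be those of Lemma \ref{reduce}, and put $E'=E-\nabla^\perp F/2\rho$. Then
\[
\rho|E|^2=\rho|E'|^2+\nabla^\perp F\cdot E-\frac{|\nabla F|^2}{4\rho},\qquad\int\nabla^\perp F\cdot E=\int F(1-\nu_Q)+O(P\sqrt\Lambda\,n_{\rm m}).
\]
For the second identity, restore $j$ in the marginal discs, where $\int|j|\le1$ by \eqref{weak}. Then integrate by parts, and note that $F\le CP\sqrt\Lambda$ at a marginal zero. The error is absorbed by the term $cP\Lambda n_{\rm m}$ of Lemma \ref{reduce}.

In $\{R<r<N-l_0-1\}$ we have $\curl E'=\nu_Q$. Testing with a radial cutoff gives
\[
\int_{r>R}\nu_Q\le CN+C\sqrt N\,\|E'\|_{L^2(\U\setminus B_R)} .
\]
Since $\rho\asymp P$ there, $\int_{\U\setminus B_R}\rho(|E'|^2-e_*\nu_Q)\ge-CPN$. Combining this with Lemma \ref{reduce}, \eqref{slack} and \eqref{dual}, we find
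\begin{equation}\label{final}
\gpe-\tfe\ge\ve-S+I+cP\int[r-R]_+^2\,\nu_Q-C\Rem,\qquad I=\int_{\U\cap B_R}\rho\,(|E'|^2-e_*\nu_Q).
\end{equation}

In $\U\cap B_R$ we have $\curl E'=\nu_Q-m$, where $m=1+\dv(\nabla\Fb/2\rho)$ and $|m-1|\le C\Lambda\kappa^2\le1$. Write $\rho=\int_0^P1_{\rho>t}\,dt$. The sets $\U\cap B_R\cap\{\rho>t\}$ are annuli or discs of width at most $CN/P$. Lemma \ref{jel} and \eqref{int1} give
\begin{equation}\label{I}
I\ge-CPN-C\Lambda\log\Big(2+\frac NP\Big)\int_\T\rho\kappa^2\ge-C\Rem .
\end{equation}
This proves the proposition.
\end{proof}

Propositions \ref{upper} and \ref{lower}, together with \eqref{S}, prove Theorem \ref{main}.

\begin{proof}[Proof of Corollary \ref{explicit}]
By \eqref{collar} it suffices to minimize $\vf(N-y)$ over $0\le y\le C\sqrt\Lambda$. In this layer $r$ and $\rho$ vary by a factor $1+O(P\sqrt\Lambda/N)$, so
\[
\vf(N-y)=\int_{B_N}\rho L+2\pi NP\big(\tfrac13y^3-L_1y\big)+O(P^2\Lambda^2).
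\]
The bracket has the minimum $-\frac23L_1^{3/2}$, at $y=\sqrt{L_1}$. Hence the remainder in \eqref{expl} equals
\[
-\frac\pi{64}\,\omega N\Lambda^{3/2}\sqrt\delta\,|\log\delta|+O(PN+P^2\Lambda^2).
\]
This is $O(PN)$ under \eqref{range2}.

If the upper bound in \eqref{range2} fails, then along a subsequence $P\asymp\omega$ and $\Lambda^{3/2}\sqrt\delta|\log\delta|\to\infty$. Since $\delta\to0$, the first term dominates both errors, and \eqref{expl} fails. If $\Omega\ll\Lambda^4$ along a subsequence, then $\rho=1/\pi+O(\eps)$. The next term of $\vf(N-y)$ is then $L_1y^2-\frac23y^4$. It adds $(\frac13+o(1))L_1^2\gg N$ to $\ve$, so \eqref{expl} fails again.
\end{proof}

\section{Vorticity of GP Minimizers}

The terms discarded in the lower bound control the number of vortices.

\begin{proof}[Proof of Theorem \ref{vort}]
The first assertion is contained in Lemma \ref{cores} and Proposition \ref{sep}. Assume \eqref{range2}, so that $\Rem\le CPN$. Equation \eqref{match} gives $(N-R)^2=L_1(1+O(P\sqrt\Lambda/N))$, that is, $R=NR_*+o(1)$. By separation, an annulus of bounded width contains $O(N)$ points of $Q$.

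Proposition \ref{upper}, \eqref{final} and \eqref{I} give
\[
I\le CPN,\qquad\int[r-R]_+^2\,\nu_Q\le CN .
\]
The second bound proves Item 2. For Item 1 let $U_1=\{r_1<r<R\}$, in the present units. In the proof of \eqref{I}, split the level sets with $t<\rho(r_1)$ at the radius $r_1$. On $U_1$ keep the absolute value provided by Lemma \ref{jel}. This gives
\[
\rho(r_1)\Big|\int_{U_1}(\nu_Q-1)\Big|\le I+CPN\le CPN,
\]
which is Item 1.
\end{proof}

\section{Conclusions}

For $1\le\Omega\le\eps^{-2}|\log\eps|^{-4}$ we have determined the GP energy in the flat trap with an error of boundary order, free of logarithms. For faster rotation within \eqref{range} we have found the leading effect of the distortion of the array. It shows that the expansion \eqref{expl} does not extend to the whole range.

Two questions remain open. We do not determine the term of order $(1+\omega)\sqrt\Omega$, nor prove that it is nonzero. We expect it to depend on the arrangement of the outermost vortices. Also, for $\Omega\gg\eps^{-2}|\log\eps|^{-4}$ our remainder exceeds boundary order. Removing this excess seems to require equally precise estimates for arrays of variable density.

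\appendix
\section{The TF Density}

The maximum of the TF density is \cite{CDY,CY}
\[
P=\frac1\pi+\frac{\omega^2}{16}\quad\text{if }\omega\le\frac4{\sqrt\pi},\qquad P=\frac\omega{2\sqrt\pi}\quad\text{otherwise}.
\]
In the units of Section 4, the support of $\rho$ has width $O(N/P)$ and area $O(N^2/P)$, and $P\le CN$. We have $\nabla\tilde\rho=\beta x/4$, which gives the first two bounds in \eqref{point}. For any function $g$,
\begin{equation}\label{coarea}
\int_{B_N}g(\tilde\rho)\,dx=\frac{8\pi}\beta\int_{\tilde\rho(0)}^Pg(t)\,dt .
\end{equation}

If $\omega\le1$, then $\rho\ge P/2>4\rho_0$ everywhere, $\beta\le\eps$, and $\kappa\asymp\lambda\asymp\sqrt\beta=\omega/N$. If $\omega\ge1$, then $P\asymp\omega$ and $N\ge\eps^{-1/2}$, and on $\T$
\[
\kappa\le\frac{C\beta N}\rho\le\frac C{K\sqrt\Lambda},\qquad c\eps\le\lambda^2\le\frac CN .
\]
This proves \eqref{point}. In both cases \eqref{coarea} gives
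\begin{gather*}
\int_\T\rho\kappa\le CPN,\qquad\int_\T\rho\kappa^2\le C\omega^2|\log\delta|,\qquad\int_\T\rho\kappa^3+\int_{\rho\ge P/3}\rho\kappa^2\le C\omega^2,\\
\int_\T\lambda^{3/2}\le CN\eps^{1/4},\qquad\rho_0\,\big|\{x\in B_N:|\tilde\rho|<4\rho_0\}\big|\le C\omega^2\Lambda .
\end{gather*}
These bounds prove \eqref{int2} and control the first integral in \eqref{int1}. For the second integral and for \eqref{S} we distinguish two cases.

If $\beta\le\Lambda^{-6}$, all terms concerned are $O(\omega^2\Lambda^3)$, and $\omega^2\Lambda^3=\omega N\sqrt\beta\,\Lambda^3\le CPN$.

If $\beta\ge\Lambda^{-6}$, then $\log(2+N/P)$ and $|\log\delta|$ are $O(\log\Lambda)$, which completes the proof of \eqref{int1}. On $\T$ we then have $r=N(1+O(1/\omega))$ and $L=\Lambda/2+O(\log\Lambda)$. Where $\rho\ge3\rho_0$, $|\nabla\Fb|=\beta r(L+\frac12)/4$. The region $\rho<3\rho_0$ contributes $O(\omega^2\Lambda^2)$ to $S$. Therefore
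\[
S=\frac{\beta^2N^2\Lambda^2}{256}\cdot\frac{8\pi}\beta\log\frac P{3\rho_0}+O(\omega^2\Lambda^2)=\frac\pi{64}\,\omega^2\Lambda^2|\log\delta|+O(\omega^2\Lambda^2).
\]

\begin{thebibliography}{99}

\bibitem{ACO} G. Alberti, R. Choksi, F. Otto, Uniform energy distribution for an isoperimetric problem with long-range interactions, \emph{J. Amer. Math. Soc.} \textbf{22} (2009), 569--605.

\bibitem{CPRY1} M. Correggi, F. Pinsker, N. Rougerie, J. Yngvason, Critical rotational speeds in the Gross-Pitaevskii theory on a disc with Dirichlet boundary conditions, \emph{J. Stat. Phys.} \textbf{143} (2011), 261--305.

\bibitem{CPRY2} M. Correggi, F. Pinsker, N. Rougerie, J. Yngvason, Critical rotational speeds for superfluids in homogeneous traps, \emph{J. Math. Phys.} \textbf{53} (2012), 095203.

\bibitem{CDY} M. Correggi, T. Rindler-Daller, J. Yngvason, Rapidly rotating Bose-Einstein condensates in strongly anharmonic traps, \emph{J. Math. Phys.} \textbf{48} (2007), 042104.

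\bibitem{CR} M. Correggi, N. Rougerie, Inhomogeneous vortex patterns in rotating Bose-Einstein condensates, \emph{Comm. Math. Phys.} \textbf{321} (2013), 817--860.

\bibitem{CRY} M. Correggi, N. Rougerie, J. Yngvason, The transition to a giant vortex phase in a fast rotating Bose-Einstein condensate, \emph{Comm. Math. Phys.} \textbf{303} (2011), 451--508.

\bibitem{CY} M. Correggi, J. Yngvason, Energy and vorticity in fast rotating Bose-Einstein condensates, \emph{J. Phys. A} \textbf{41} (2008), 445002; arXiv:0806.3191.

\bibitem{DS} G. Di Fratta, V. V. Slastikov, Vortex crystallization in rapidly rotating Bose-Einstein condensates: I. Single-crystal selection and bulk vortex density, arXiv:2612.25476.

\bibitem{HH} R.-M. Herv\'e, M. Herv\'e, \'Etude qualitative des solutions r\'eelles d'une \'equation diff\'erentielle li\'ee \`a l'\'equation de Ginzburg-Landau, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} \textbf{11} (1994), 427--440.

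\bibitem{LM} L. Lassoued, P. Mironescu, Ginzburg-Landau type energy with discontinuous constraint, \emph{J. Anal. Math.} \textbf{77} (1999), 1--26.

\bibitem{Me} N. G. Meyers, An $L^p$-estimate for the gradient of solutions of second order elliptic divergence equations, \emph{Ann. Scuola Norm. Sup. Pisa} \textbf{17} (1963), 189--206.

\bibitem{Mi} P. Mironescu, Les minimiseurs locaux pour l'\'equation de Ginzburg-Landau sont \`a sym\'etrie radiale, \emph{C. R. Acad. Sci. Paris S\'er. I} \textbf{323} (1996), 593--598.

\bibitem{OA} OpenAI, Triangular minimality for planar Coulomb renormalized energy, preprint (September 2026), github.com/openai/math.

\bibitem{Ri} \emph{Rigidity of the Abrikosov lattice}, preprint, arXiv:2612.10083.

\bibitem{RNS} S. Rota Nodari, S. Serfaty, Renormalized energy equidistribution and local charge balance in 2D Coulomb systems, \emph{Int. Math. Res. Not.} (2015), 3035--3093; arXiv:1307.3363.

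\bibitem{Ro} N. Rougerie, Vortex rings in fast rotating Bose-Einstein condensates, \emph{Arch. Ration. Mech. Anal.} \textbf{203} (2012), 69--135.

\bibitem{RS} N. Rougerie, S. Serfaty, Higher dimensional Coulomb gases and renormalized energy functionals, \emph{Comm. Pure Appl. Math.} \textbf{69} (2016), 519--605.

\bibitem{Sa} E. Sandier, Locally minimising solutions of $-\Delta u=u(1-|u|^2)$ in $\R^2$, \emph{Proc. Roy. Soc. Edinburgh Sect. A} \textbf{128} (1998), 349--358.

\bibitem{SS} E. Sandier, S. Serfaty, From the Ginzburg-Landau model to vortex lattice problems, \emph{Comm. Math. Phys.} \textbf{313} (2012), 635--743.

\bibitem{Sh} I. Shafrir, Remarks on solutions of $-\Delta u=(1-|u|^2)u$ in $\R^2$, \emph{C. R. Acad. Sci. Paris S\'er. I} \textbf{318} (1994), 327--331.

\bibitem{SR} D. E. Sheehy, L. Radzihovsky, Vortices in spatially inhomogeneous superfluids, \emph{Phys. Rev. A} \textbf{70} (2004), 063620.

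\bibitem{SF} D. Stauffer, A. L. Fetter, Distribution of vortices in rotating helium II, \emph{Phys. Rev.} \textbf{168} (1968), 156--159.

\end{thebibliography}

\end{document}
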